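\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\renewcommand{\SS}{\mathcal S}
\renewcommand{\AA}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\renewcommand{\th}{\theta}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bos}{\mathrm{bos}}
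\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[Superperiods near an arbitrary stable supercurve]{Superperiods and superstring measure near an arbitrary stable supercurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singularities of the superperiod matrix at every point of the moduli space of even stable supercurves, in every genus. The matrix is the sum of the classical logarithmic term, a holomorphic term, and a term with a Pfaffian denominator. The last term is singular exactly when the spin structure has sections. This gives the precise domain of the super Torelli map and a formula for the superstring measure near every boundary stratum. Along the odd--odd separating divisor with components of genera $k\le g-k$, the measure has order exactly $\max(8-k,-2)$, so it has no pole along any of these divisors if and only if $g\le 17$. We also compute its polar part at the even--even separating divisors in all genera.
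\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and earlier work}

A stable supercurve over a point amounts to a stable curve $C$ with a spin structure, that is, a torsion-free sheaf $L$ identified with $\underline{\mathrm{Hom}}(L,\om_C)$. A node is of Ramond type if $L$ is locally free there, and of Neveu--Schwarz (NS) type otherwise. Stable supercurves of genus $g\ge2$ with $h^0(C,L)$ even form a smooth proper Deligne--Mumford superstack $\ov\SS_g$. The complement of the locus $\SS_g$ of smooth supercurves carries a canonical structure of a normal crossing Cartier divisor $\Delta=\Delta_{NS}+\Delta_R$ (see \cite{FKP2}).

Let $\pi:X\to\ov\SS_g$ be the universal family, and let $\UU\subset\SS_g$ be the locus where $H^0(C,L)=0$. Over $\UU$, a symplectic basis $(\alpha_j,\beta_j)$ in homology determines a basis $\om_1,\dots,\om_g$ of $\pi_*\om_{X/\UU}$ dual to the $\alpha_j$. Its $\beta$-periods form the \emph{superperiod matrix} $\Om$, and $\bs=\om_1\wedge\dots\wedge\om_g$ generates the line bundle $\Ber_1=\Ber R\pi_*\om_{X/\ov\SS_g}$. The \emph{superstring measure} is
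\begin{equation}\label{mu-eq}
\mu=\Psi\,\wt\Psi\,h^5,\qquad h=\det(\Om-\wt\Om)^{-1}\,\bs\,\wt\bs .
\end{equation}
Here $\Psi$ is the super Mumford form, and a tilde marks the corresponding object on the complex conjugate space $\SS_g^c$. The measure is defined on $\SS_g\times\SS_g^c$ near the \emph{quasidiagonal}, which consists of pairs of spin structures on the same curve. By \cite[Thm.~B]{FKP2}, $\Psi$ generates $\om_{\ov\SS_g}(2\Delta_{NS}+\Delta_R)\ot\Ber_1^{-5}$.

For smooth supercurves the singularities of these objects are understood. Following Witten \cite{W}, Felder, Kazhdan and Polishchuk \cite{FKP1} showed that the poles of $\Om$ along $\SS_g\setminus\UU$ are cleared by a Pfaffian. Deligne proved that $h$ is regular there \cite[Thm.~2.1]{FKP3}. Donagi \cite{D} extended the measure to odd spin structures and to punctures, and Corr\^ea, Donagi and Noja \cite[Thm.~F]{CDN2} identified its ideal with the tenth power of a Pfaffian ideal.

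The boundary was studied by Felder, Kazhdan and Polishchuk in \cite{FKP3}. Their main result on superperiods \cite[Thm.~3.10]{FKP3} says that $\Om$ has the classical logarithmic behavior under two assumptions: $H^0(C,L)=0$, and the non-separating nodes have independent vanishing cycles. The remaining degenerations are analyzed there for $g=2$. For the measure, they prove that $h^5$ is regular near the odd--odd separating divisors when $g\le 11$, and they find the polar term at the even--even separating divisor when $g=2$. Their theorem that $\ov\SS_2$ is not projected has since been extended to higher genus in \cite{CN,CDN1}. The present paper extends their results on superperiods and on the measure.

\subsection{Results}

\subsubsection{Superperiods near the boundary}
Let $(C,L)$ be any point of $\ov\SS_g$, and put $m=h^0(C,L)$. For a node $e$, let $t_e=0$ be the corresponding branch of $\Delta$ and let $n_e\in\Z^g$ be the vanishing cycle, written in the basis $(\alpha_j)$. Put $a_e=1$ for a Ramond node and $a_e=2$ for an NS node. Our main result, Theorem~\ref{main-thm}, is the formula
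\[
\Om=\frac1{2\pi i}\sum_e a_e\log(t_e)\,n_en_e^\top+T_0-B^\top A^{-1}B .
\]
The matrices $T_0$, $A$, $B$ are holomorphic near $(C,L)$. The matrix $A$ is skew-symmetric of size $m$ and vanishes at $(C,L)$, and the entries of $B$ are odd. There is no restriction on the dual graph or on $L$. We also show that the last term is singular whenever $m>0$. Thus the classical behavior occurs \emph{if and only if} $H^0(C,L)=0$.

It follows that the super Torelli map to the second Voronoi compactification of $\AA_g$ is regular exactly on the locus $H^0(C,L)=0$, and that no other compactification gives a larger domain (Corollary~\ref{torelli-cor}).

The proof uses differentials with $m$ auxiliary poles. This is a variant of the symplectic reduction used in \cite{FKP1} for smooth supercurves. It lets us follow periods through the nodes directly, without $D$-modules.

\subsubsection{Superstring measure near the boundary}
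Near every boundary point of the quasidiagonal, $h$ is a unit times the square of a bounded Pfaffian, divided by the Kirchhoff polynomial of the dual graph evaluated at logarithms (Theorem~\ref{h-thm}). This extends Deligne's theorem and the Pfaffian description of \cite{CDN2} to the compactification, and it removes the restriction $g\le11$ from the regularity statement in \cite[Prop.~8.3]{FKP3}.

\subsubsection{The $(-,-)$ separating node divisors}
For $1\le k\le g/2$, let $D_k^{-,-}$ be the divisor of unions of two curves of genera $k$ and $g-k$ with odd spin structures. The known lower bound for the order of $h^5$ is $11-g$, for $g\le 11$ \cite[Prop.~8.3, Thm.~8.4]{FKP3}. We prove that the order along $D_k^{-,-}$ is exactly $\max(10-k,0)$ (Theorem~\ref{odd-thm}). Hence along $D_k^{-,-}$ the measure
\begin{itemize}
\item is regular, of order $8-k$, for $k\le8$;
\item has a simple pole for $k=9$;
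\item has a double pole for $k\ge10$.
\end{itemize}
In particular, the regularity found in genus $2$ persists up to genus $17$ and fails from genus $18$ on.

\subsubsection{The $(+,+)$ separating node divisors}
In gluing coordinates near a union of two even supercurves of any genera, we show that
\[
\mu=\varepsilon\,\frac{dt\,d\wt t}{t^2\,\wt t^{\,2}}\,\mu_1\mu_2\,\bigl(1+40\pi^2\,t\wt t\,\rho_1\rho_2+O(t^2)+O(\wt t^{\,2})\bigr).
\]
Here $\varepsilon\neq0$ is a constant, $\mu_i$ are the measures of the components, and $\rho_i$ are their Bergman forms at the node (Theorem~\ref{even-thm}). The genus $2$ case in \cite{FKP3} rests on Witten's hyperelliptic formulas. We work instead with Voronov's construction of $\Psi$.

All our results are local. We do not discuss the regularization of the integral of $\mu$.

\subsection*{Conventions}
We work with complex analytic superspaces. We write $\NN\subset\OO_S$ for the ideal generated by odd functions, and $S_\bos$ for the subspace it defines. A \emph{chart} is a superpolydisc with an \'etale map to the moduli stack, which we shrink whenever necessary. Coefficients from the base are written on the right. Linear identities are checked on even sections, after adjoining odd parameters to the base. The transpose $M^\top$ involves no signs.

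\section{Differentials with auxiliary poles}\label{aux-sec}

In this section $\pi:X\to S$ is a family of prestable supercurves of genus $g\ge1$, of either parity, over a superpolydisc with center $o$. We assume that the general fiber is smooth, and we let $(C,L)$ be the fiber over $o$.

\subsection{Periods}
We use the following facts from \cite[Sec.~2]{FKP2}. The dualizing sheaf $\om_{X/S}$ is flat and relatively Cohen--Macaulay, commutes with base change, and receives a derivation $\de:\OO_X\to\om_{X/S}$. Over an even base one has $\OO_X=\OO_C\oplus L$, $\om_X=\om_C\oplus L$ and $\de=(d,\mathrm{id})$. In superconformal coordinates $(z,\th)$ at a smooth point, $s=[dz|d\th]$ generates $\om_{X/S}$, and
\[
\de\bigl(f(z)+\th\psi(z)\bigr)=s\,\bigl(\psi(z)+\th f'(z)\bigr).
\]
So on the smooth locus every section of $\om_{X/S}$ has local primitives. Its integral along a loop, or along a path joining two sections of $\pi$, is the increment of a primitive. The residue is the coefficient of $s\th/z$.

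Let $\Gamma$ be the dual graph of $C$, with edges $e$ and first Betti number $b$. The vanishing cycles $\gamma_e$ span a primitive isotropic sublattice of rank $b$ in the homology of a nearby smooth fiber. We call a symplectic basis $(\alpha_j,\beta_j)$ \emph{adapted} if $\alpha_1,\dots,\alpha_b$ span this sublattice. Then
\[
\gamma_e=\sum_jn_{ej}\alpha_j,\qquad n_{ej}=\gamma_e\cdot\beta_j,\qquad n_e=(n_{ej})_j\in\Z^b\subset\Z^g.
\]
We write $x$ and $y$ for the columns of $\alpha$-periods and $\beta$-periods of a differential.

The $\alpha_j$ have representatives avoiding the nodes, so $x$ is defined over all of $S$. It identifies $H^0(C,\om_C)$ with $\C^g$. Indeed, a form with $x=0$ has no residues at the nodes, so it is a holomorphic form on the normalization with zero $\alpha$-periods. The column $y$ is defined, and multivalued, over the locus of smooth fibers.

\subsection{The extended period matrix}
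Put $m=h^0(C,L)$. Choose smooth points $p_1,\dots,p_m\in C$ such that $H^0(C,L)\to\bigoplus_l L|_{p_l}$ is an isomorphism, and one more smooth point $p_0$. Fix relative superconformal coordinates $(z,\th)$ at each $p_l$, and let $Z$ be the sum of the $m+1$ divisors $z=0$. Near $p_l$, a section of $\om_{X/S}(Z)$ has the form
\begin{equation}\label{expansion-eq}
\om=s\Bigl(\frac{c_l}{2\pi i\,z}+\frac{\th\,r_l}{z}+\zeta_l+\cdots\Bigr),
\end{equation}
where the dots lie in the ideal $(z,\th)$. For even $\om$, the coefficients $c_l$ and $\zeta_l$ are odd. Let $E\subset\pi_*\om_{X/S}(Z)$ be the submodule where $c_0$ and all the residues $r_l$ vanish. Put $c=(c_1,\dots,c_m)^\top$ and $\zeta=(\zeta_1,\dots,\zeta_m)^\top$.

\begin{prop}\label{ext-prop}
(i) The map $(x,\zeta):E\to\OO_S^{g|m}$ is an isomorphism, and $E$ commutes with base change.

\noindent
(ii) On $E$ one has
\begin{equation}\label{TAB-eq}
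y=Tx+B^\top\zeta,\qquad c=Bx+A\zeta .
\end{equation}
Here $A=-A^\top$ has even entries, $B$ has odd entries, and both are holomorphic on $S$. The matrix $T=T^\top$ is multivalued over the locus of smooth fibers, and reduces modulo $\NN$ to the classical period matrix.

\noindent
(iii) At each point of $S$ the kernel of $A$ is the space of sections of the spin structure. In particular, $A(o)=0$.

\noindent
(iv) There is a generator $\be$ of $\Ber R\pi_*\om_{X/S}$ such that, wherever the fiber is smooth and $A$ is invertible,
\begin{equation}\label{schur-eq}
\Om=T-B^\top A^{-1}B,\qquad \bs=\det(A)\,\be .
\end{equation}
\end{prop}

\begin{proof}
(i) By Serre duality, $H^1(L(p_1+\dots+p_m))=0$. Hence $H^0(L(p_1+\dots+p_m))$ has dimension $m$ and equals $H^0(L)$. The sheaf $\om_{X/S}(Z)$ has no $H^1$ on the central fiber, so its direct image is free of rank $(g+m)|(m+1)$ and commutes with base change.

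The residues add up to zero. We claim that $x,r_1,\dots,r_m,\zeta,c_0$ are coordinates on $\pi_*\om_{X/S}(Z)$. Their number is correct, so it suffices to see that they have no common zero on the central fiber. An even element with $r_1=\dots=r_m=0$ lies in $H^0(\om_C)$, and it vanishes if $x=0$. An odd element with $c_0=0$ lies in $H^0(L)$, and it vanishes if $\zeta=0$. This proves the claim. The submodule $E$ is cut out by $r_1=\dots=r_m=c_0=0$, and (i) follows.

(ii) Over the locus of smooth fibers, take even sections $\om,\om'$ of $E$. Let $F$ be a primitive of $\om$ on the surface cut along the basis cycles. Integrating $F\om'$ around the boundary gives, as in the classical case,
\[
x^\top y'-y^\top x'=2\pi i\sum_l\operatorname{Res}_{p_l}(F\om').
\]
Near $p_l$, write $F=f+\th\psi$ and $\om'=\de(f_1+\th\psi_1)$. The functions $f,f_1$ are holomorphic, so the residue of $F\om'$ equals that of $\psi\psi_1\,dz$. Therefore
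\begin{equation}\label{bilinear-eq}
x^\top y'-y^\top x'=\sum_l(c_l\zeta'_l+\zeta_lc'_l).
\end{equation}
Define $A$ and $B$ by the second formula in \eqref{TAB-eq}, and write $y=Tx+B'\zeta$. In \eqref{bilinear-eq}, the case $\zeta=\zeta'=0$ gives $T=T^\top$. The case $x=x'=0$ gives $A=-A^\top$, and the case $\zeta=0$, $x'=0$ gives $B'=B^\top$. Over $S_\bos$ the even part of $E$ consists of the usual holomorphic differentials, which identifies $T$ modulo $\NN$.

(iii) The odd part of a fiber of $E$ is $H^0(L(p_1+\dots+p_m))$, and $c$ records the polar parts.

(iv) The complex $R\pi_*\om_{X/S}$ is represented by the map of polar parts $\pi_*\om_{X/S}(Z)\to\OO_S^{m+1|m+1}$. Cancelling the coordinates $r_1,\dots,r_m,c_0$ leaves
\[
[E\xrightarrow{\ c\ }\OO_S^{0|m}]\oplus\OO_S[-1].
\]
Let $\be$ be the generator given by the coordinates $(x,\zeta)$ on $E$. Where $A$ is invertible, $\pi_*\om_{X/S}=\ker c$ is given by $\zeta=-A^{-1}Bx$, which yields the formula for $\Om$. The generator $\bs$ corresponds to the coordinates $(x,c)$. The change from $(x,\zeta)$ to $(x,c)$ has Berezinian $\det(A)^{-1}$, so $\bs=\det(A)\be$.
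\end{proof}

\subsection{The linear part of $B$}
Let $\sigma_1,\dots,\sigma_m$ be the basis of $H^0(C,L)$ dual to $\zeta$, and let $\om_1,\dots,\om_g$ be the normalized basis of $H^0(C,\om_C)$. For smooth curves, the next lemma is a form of the variational formula of D'Hoker and Phong \cite{DP}; compare \cite[Sec.~4]{CDN2}.

\begin{lemma}\label{linear-lem}
Let $S$ be a chart of $\ov\SS_g$. If $\sum\lambda_{lj}\,dB_{lj}(o)=0$ with $\lambda_{lj}\in\C$, then $\sum\lambda_{lj}\,\sigma_l\om_j=0$ on the smooth part of $C$.
\end{lemma}

\begin{proof}
Take a smooth point $p\in C$ distinct from the $p_l$, with coordinates $(z,\th)$, and an odd parameter $\eta$. Reglue a disc around $p$ by
\[
z\mapsto z+\th\eta/z,\qquad\th\mapsto\th+\eta/z .
\]
This deformation over $\C[\eta]$ is induced by an odd tangent vector $v_p$ to $S$ at $o$.

Outside the disc, the section of $E$ with $\zeta=0$ and the $j$th unit vector as $x$ has the form $\om_j+\eta\psi$, where $\psi$ is a meromorphic section of $L$. The regluing changes a function $f(z)$ by $\th\eta f'(z)/z$. So $\psi$ has polar part $\pm\om_j(p)/z$ at $p$. Its other poles are at the $p_l$, with coefficients $\pm v_p(B_{lj})/2\pi i$. The residue theorem for the meromorphic section $\psi\sigma_l$ of $\om_C$ gives
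\[
v_p(B_{lj})=\pm2\pi i\,(\sigma_l\om_j)(p),
\]
with a sign independent of $l$ and $j$. The lemma follows.
\end{proof}

\section{Superperiod map near the boundary}

Now let $S$ be a chart of $\ov\SS_g$ centered at an arbitrary point $(C,L)$. We choose coordinates on $S$ that include the equations $t_e$ of the branches of $\Delta$.

\subsection{Differentials near a node}

\begin{lemma}\label{neck-lem}
Near the node $e$ there are even holomorphic functions $z_1,z_2$ on $X$, restricting to coordinates on the two branches of $C$, such that $z_1z_2=t_e^{a_e}$. The section $\varpi=\de z_1/z_1$ of $\om_{X/S}$ is regular. Every germ of $\om_{X/S}$ at the node has the form $\de F+\varpi r$, with $F\in\OO_X$ and $r\in\OO_S$.
\end{lemma}

\begin{proof}
The standard deformations of the two kinds of nodes \cite[Sec.~3]{FKP2} provide such $z_1,z_2$ in the completed local ring. We apply Artin approximation \cite{A} to the equation $z_1z_2=t_e^{a_e}$ in the even part of the local ring. This makes $z_1,z_2$ convergent without changing their linear terms.

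Since $\de z_1/z_1=-\de z_2/z_2$, the section $\varpi$ is defined off the locus $z_1=z_2=0$. This locus has codimension $2$ and $\om_{X/S}$ is Cohen--Macaulay, so $\varpi$ extends.

The map $(F,r)\mapsto\de F+\varpi r$ is $\OO_S$-linear and $\NN$ is nilpotent, so it suffices to prove surjectivity over $S_\bos$. There $\de$ is an isomorphism on odd parts. An even germ can be written as
\[
\bigl(r+z_1f_1(z_1)+z_2f_2(z_2)\bigr)\,dz_1/z_1,
\]
and the last two summands are exact.
\end{proof}

\subsection{Singularities of the superperiod matrix}

\begin{theorem}\label{main-thm}
Let $(C,L)$ be any point of $\ov\SS_g$, let $m=h^0(C,L)$, and fix an adapted symplectic basis.

\noindent
(i) Near $(C,L)$ one has
\begin{equation}\label{main-eq}
\Om=\frac1{2\pi i}\sum_ea_e\log(t_e)\,n_en_e^\top+T_0-B^\top A^{-1}B .
\end{equation}
Here $T_0$ is a holomorphic symmetric matrix, $A$ is a holomorphic skew-symmetric $m\times m$ matrix vanishing at $(C,L)$, and $B$ is an $m\times g$ matrix of odd holomorphic functions. The lower right block of $T_0(o)$, of size $g-b$, is the period matrix of the normalization of $C$.

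\noindent
(ii) The function $f=\Pf(A)$ vanishes exactly at the points where the spin structure has a nonzero section, and $f\cdot B^\top A^{-1}B$ is holomorphic.

\noindent
(iii) The matrix $\Om-\frac1{2\pi i}\sum_ea_e\log(t_e)\,n_en_e^\top$ is holomorphic near $(C,L)$ if and only if $m=0$.
\end{theorem}

\begin{proof}
(i) By \eqref{schur-eq}, we must show that
\begin{equation}\label{T-eq}
T=\frac1{2\pi i}\sum_ea_e\log(t_e)\,n_en_e^\top+T_0
\end{equation}
with $T_0$ holomorphic. Apply Lemma~\ref{neck-lem} to a basis of $E$. On a fixed neighborhood of the node $e$, which we call its neck, every $\om\in E$ then equals $\de F+\varpi r$. Orient $\gamma_e$ as a positive circle in the coordinate $z_1$. Then $2\pi i\,r=\int_{\gamma_e}\om=n_e^\top x$.

Choose sections $P_1,P_2$ of $\pi$ in the two ends of the neck, with $z_i(P_i)$ invertible. Up to the choice of branches, the integral of $\om$ through the neck is
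\[
F(P_2)-F(P_1)+\bigl(a_e\log t_e-\log z_2(P_2)-\log z_1(P_1)\bigr)\,r .
\]
This is $a_e\log(t_e)\,n_e^\top x/2\pi i$ plus a holomorphic function on $S$.

The cycle $\beta_j$ is a sum of passages through necks and of paths that stay away from the nodes. The integrals along the latter are holomorphic on $S$. Counted with signs, $\beta_j$ passes $\gamma_e\cdot\beta_j=n_{ej}$ times through the neck $e$. This proves \eqref{T-eq}.

For $j>b$, the form $\om_j$ on $C$ has no residues and $\beta_j$ can be chosen to avoid the necks. This identifies the lower right block of $T_0(o)$.

(ii) This follows from Proposition~\ref{ext-prop}(iii), since the entries of $\Pf(A)A^{-1}$ are, up to sign, Pfaffians of submatrices of $A$.

(iii) If $m=0$, the last term of \eqref{main-eq} is absent. Suppose $m>0$. If a section $\sigma$ of $L$ is nonzero on a component of $C$, then so is $\sigma^2\in H^0(C,\om_C)$. Hence, for a general $\om\in H^0(C,\om_C)$, the products $\sigma_1\om,\dots,\sigma_m\om$ are linearly independent.

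Let $x\in\C^g$ be the column of $\alpha$-periods of this $\om$. By Lemma~\ref{linear-lem}, the entries $v_1,\dots,v_m$ of $Bx$ are part of a system of odd coordinates on $S$. In these coordinates, the coefficient of $v_lv_{l'}$ in $x^\top B^\top A^{-1}Bx$ is $2(A_\bos^{-1})_{ll'}$ for $l<l'$. These functions cannot all be holomorphic at $o$, because $A(o)=0$.
\end{proof}

\subsection{The domain of the Torelli map}
Let $\ov\UU\subset\ov\SS_g$ be the open substack where $H^0(C,L)=0$. Let $\ov\AA_g^{\mathrm{Vor}}$ be the second Voronoi compactification of the stack $\AA_g$.

\begin{cor}\label{torelli-cor}
The superperiod map $\UU\to\AA_g$ extends to a holomorphic map $\ov\UU\to\ov\AA_g^{\mathrm{Vor}}$. Conversely, let $\ov\AA$ be any separated Deligne--Mumford stack containing $\AA_g$ as an open substack. Then the map $\UU\to\ov\AA$ does not extend to a neighborhood of any point outside $\ov\UU$.
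\end{cor}

\begin{proof}
By the theorem of Mumford and Namikawa \cite[\S18]{N}, the matrices $n_en_e^\top$ lie in one cone of the second Voronoi decomposition. Let $\Om'$ be the upper left $b\times b$ block of the period matrix. The toric chart attached to this cone has two kinds of coordinates: the entries outside $\Om'$, and the functions $\exp(2\pi i\chi(\Om'))$, where $\chi$ is an integral linear form that is nonnegative on the cone.

When $m=0$, formula \eqref{main-eq} shows that the former are holomorphic on $S$. It also shows that each of the latter is a unit times a monomial in the $t_e$ with nonnegative exponents. So the map extends locally. The local extensions glue because the target is separated.

For the converse, we first check that both non-separating boundary divisors meet $\ov\UU$. Take a chain of $g$ curves of arithmetic genus one with even spin structures, one of them nodal. On the nodal component, use either the direct image of $\OO_{\mathbb P^1}(-1)$ or the line bundle of order two. In both cases the spin structure has no sections.

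These two divisors are irreducible (see \cite{C} and \cite[Sec.~1]{Fa}), so neither is contained in the hypersurface $f=0$. Hence curves of compact type are dense in the complement of $\ov\UU$, and it suffices to exclude an extension near such a curve. There the classical Torelli map takes values in $\AA_g$. An extension would therefore lift locally to the Siegel space, and $\Om$ would be holomorphic. This contradicts Theorem~\ref{main-thm}(iii).
\end{proof}

\section{Superstring measure near the boundary}

Let $S$ and $S'$ be charts centered at $(C,L)$ and $(C,L')$, where the stable curve $C$ is the same. We use one adapted basis for both, and put tildes on the conjugates of the objects attached to $S'$. On $S\times S'^c$ set
\[
\ell_e=a_e\log t_e+\wt a_e\log\wt t_e,\qquad G=\sum_e\ell_e\,n_en_e^\top .
\]
We regard $G$ as a $b\times b$ matrix. Its branch is fixed by the identification of homology near the quasidiagonal, but what follows holds for every branch.

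The vectors $n_e$ span $\mathbb R^b$, and $\operatorname{Re}\ell_e\to-\infty$ at the center of $S\times S'^c$. So $G$ is invertible near the center, and $G^{-1}$ tends to $0$ there. The cycles $\beta_1,\dots,\beta_b$ project to a basis of $H_1(\Gamma,\Z)$, so by the matrix-tree theorem
\[
\det G=K_\Gamma(\ell):=\sum_{\mathcal T}\prod_{e\notin\mathcal T}\ell_e ,
\]
where $\mathcal T$ runs over the spanning trees of $\Gamma$. Finally, put
\[
Y=T-\wt T,\qquad \bA=\begin{pmatrix}A&0\\0&-\wt A\end{pmatrix},\qquad \bB=\begin{pmatrix}B\\ \wt B\end{pmatrix}.
\]

\begin{theorem}\label{h-thm}
Near any point of the quasidiagonal of $\ov\SS_g\times\ov\SS_g^c$,
\begin{equation}\label{h-eq}
h=\frac{P^2}{\det Y}\,\be\,\wt\be=\frac{u\,P^2}{K_\Gamma(\ell)}\,\be\,\wt\be,\qquad P=\Pf\bigl(\bA-\bB Y^{-1}\bB^\top\bigr).
\end{equation}
The functions $u$, $u^{-1}$ and $P$ are holomorphic in the coordinates of $S\times S'^c$ and the entries of $G^{-1}$, near the center and near $G^{-1}=0$. In particular they are bounded. Modulo odd functions, $P\equiv\pm f\wt f$.

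Consequently $\mu$ is a generator of $\om_S\boxtimes\om_{S'^c}$ times
\[
u^5P^{10}\,K_\Gamma(\ell)^{-5}\prod_et_e^{-a_e}\,\wt t_e^{\,-\wt a_e}.
\]
If $C$ is of compact type, then $h$ is holomorphic.
\end{theorem}

\begin{proof}
By \eqref{T-eq},
\[
Y=\begin{pmatrix}G/2\pi i&0\\0&0\end{pmatrix}+Y^0,\qquad Y^0=T_0-\wt T_0 .
\]
Hence
\[
Y=\begin{pmatrix}G/2\pi i&0\\0&1\end{pmatrix}Y',\qquad
Y'=\begin{pmatrix}1+2\pi i\,G^{-1}Y^0_{11}&2\pi i\,G^{-1}Y^0_{12}\\ Y^0_{21}&Y^0_{22}\end{pmatrix}.
\]
At the center, $Y^0_{22}=\tau-\ov\tau$, where $\tau$ is the period matrix of the normalization of $C$. So $Y'$ is invertible at the center for $G^{-1}=0$. Thus $Y^{-1}$ and $u^{\pm1}$, where $u=\det G/\det Y$, are holomorphic in the stated variables.

By \eqref{schur-eq} we have $\Om-\wt\Om=Y-\bB^\top\bA^{-1}\bB$ and $\bs\,\wt\bs=\det(\bA)\,\be\,\wt\be$. The two standard expressions for a Berezinian give
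\[
\frac{\det(Y-\bB^\top\bA^{-1}\bB)}{\det\bA}
=\Ber\begin{pmatrix}Y&\bB^\top\\ \bB&\bA\end{pmatrix}
=\frac{\det Y}{\det(\bA-\bB Y^{-1}\bB^\top)} .
\]
Since $Y$ is symmetric and $\bB$ has odd entries, $\bB Y^{-1}\bB^\top$ is skew-symmetric. So the last denominator is $P^2$, and \eqref{h-eq} follows. The formula for $\mu$ results from \eqref{mu-eq} and the orders of the poles of $\Psi$.
\end{proof}

When $L$ and $L'$ have no sections, $P=1$. In this case \eqref{h-eq} extends \cite[Cor.~3.11, Lem.~3.12]{FKP3} to all dual graphs.

\section{Separating node boundary: gluing coordinates and the $(-,-)$ divisors}

\subsection{Superperiods in gluing coordinates}\label{gluing-sec}
For $i=1,2$, let $S_i$ be a chart of the moduli stack of smooth supercurves of genus $g_i\ge1$ with one NS puncture. Let $(X_i,q_i)$ be the universal family, with central fiber $(C_i,L_i)$. We assume that $L_1$ and $L_2$ have the same parity.

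Choose superconformal coordinates $(z_i,\th_i)$ at $q_i$ and put $s_i=[dz_i|d\th_i]$. Replace two discs around the punctures by the standard neck
\begin{equation}\label{neck-eq}
z_1z_2=-t^2,\qquad z_1\th_2=t\th_1,\qquad z_2\th_1=-t\th_2,\qquad\th_1\th_2=0 .
\end{equation}
We obtain a family $X$ of genus $g=g_1+g_2$ over $S=S_1\times S_2\times\{|t|<\epsilon\}$. At $t=0$ it is given by the clutching map, and $t$ is the parameter of the standard deformation of the node. So $S$ is a chart of $\ov\SS_g$, in which $\Delta$ is given by $t=0$ (see \cite[Sec.~7.5]{FKP2} and \cite[Sec.~5.2]{FKP3}).

Apply Section~\ref{aux-sec} to $X_i$, choosing the auxiliary points and the cycles outside the discs. This gives $E_i,T_i,A_i,B_i$. We use the same auxiliary data for $X$. For $\om\in E_i$, the value of $\om/s_i$ at $q_i$ can be written as
\[
\zeta_{q_i}=\xi_i^\top x+\kappa_i^\top\zeta ,
\]
where the column $\xi_i$ is odd and the column $\kappa_i$ is even. At the center of $S_i$, the entries of $\kappa_i$ are the values at $q_i$ of the chosen basis of $H^0(C_i,L_i)$.

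\begin{lemma}\label{gluing-lem}
One has $B\equiv B_1\oplus B_2$ modulo $t$. Modulo $t^2$,
\[
T\equiv\begin{pmatrix}T_1&2\pi i\,t\,\xi_1\xi_2^\top\\ -2\pi i\,t\,\xi_2\xi_1^\top&T_2\end{pmatrix},\quad
A\equiv\begin{pmatrix}A_1&-2\pi i\,t\,\kappa_1\kappa_2^\top\\ 2\pi i\,t\,\kappa_2\kappa_1^\top&A_2\end{pmatrix}.
\]
If the coordinates $(x,\zeta)$ of $\om\in E$ belonging to $X_2$ vanish, then $\om|_{X_1}$ is congruent modulo $t^2$ to the element of $E_1$ with the same coordinates, and $\om|_{X_2}\equiv0$ modulo $t$. The same holds with $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
The vanishing cycle is homologous to zero. So by Lemma~\ref{neck-lem}, a section $\om\in E$ has a primitive
\[
F=f_1(z_1)+\th_1\psi_1(z_1)+f_2(z_2)+\th_2\psi_2(z_2)
\]
on the neck. On the first side, \eqref{neck-eq} gives
\[
F\equiv f_1(z_1)+f_2(0)+\th_1\bigl(\psi_1(z_1)+t\psi_2(0)/z_1\bigr)\mod t^2 ,
\]
and there is a similar formula on the second side. Thus, modulo $t$, the section $\om$ is a pair of elements of $E_1$ and $E_2$. Modulo $t^2$, its restrictions acquire poles at $q_1,q_2$ of the type \eqref{expansion-eq}, with no residue and with
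\[
c_{q_1}=2\pi i\,t\,\zeta_{q_2},\qquad c_{q_2}=-2\pi i\,t\,\zeta_{q_1}.
\]
This proves the assertions about $B$ and about the restrictions of $\om$.

Subtract from $\om|_{X_1}$ the element of $E_1$ with the same coordinates $(x,\zeta)$. Let $\hat y$ and $\hat c$ be the $\beta$-periods of the difference and its polar coefficients at the auxiliary points. Apply the bilinear relation \eqref{bilinear-eq} on $X_1$, with $q_1$ included among the poles, to this difference and an arbitrary $\om'\in E_1$. We get
\[
-\hat y^\top x'=\hat c^\top\zeta'+c_{q_1}(\xi_1^\top x'+\kappa_1^\top\zeta').
\]
Hence $\hat y=\xi_1c_{q_1}$ and $\hat c=-\kappa_1c_{q_1}$. This gives the first block rows of $T$ and $A$. The second rows follow by symmetry.
\end{proof}

\subsection{Behavior near the $(-,-)$ divisors}
Let $g_1=k\le g_2$, and let $L_1,L_2$ be odd. We call $L=L_1\oplus L_2$ \emph{general} if $h^0(L_i)=1$ and the section $\sigma_i$ of $L_i$ is nonzero at $q_i$, for $i=1,2$. This holds on a dense open subset of $D_k^{-,-}$.

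For general $L$ we have $A_i=0$, the $\kappa_i$ are units, and $B_i$ is a row of length $g_i$. By Lemma~\ref{gluing-lem},
\begin{equation}\label{f-eq}
f=-2\pi i\,\kappa_1\kappa_2\,t+O(t^2).
\end{equation}
The products $\sigma_1\om_j$ with $j\le k$ and $\sigma_2\om_j$ with $j>k$ are linearly independent. By Lemma~\ref{linear-lem}, the $g$ entries of $B_1$ and $B_2$ are therefore part of a system of odd coordinates.

By \eqref{schur-eq}, the diagonal blocks of $\Om$ are holomorphic, and its upper right block is
\[
-\frac{B_1^\top B_2}{2\pi i\,\kappa_1\kappa_2\,t}+O(1).
\]
For $g=2$ this is the pole found in \cite{W} and \cite[Cor.~5.10]{FKP3}.

\begin{theorem}\label{odd-thm}
Let $1\le k\le g/2$ and $d=\max(8-k,-2)$. Consider a point $(C,L,L')$ of the quasidiagonal such that $C$ has one node and $(C,L)\in D_k^{-,-}$.

\noindent
(i) Along $t=0$, the order of $h^5$ is exactly $\max(10-k,0)$, and the order of $\mu$ is exactly $d$. In particular, $\mu$ has no pole along any of the divisors $D^{-,-}_k\times\ov\SS_g^c$ if and only if $g\le17$.

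\noindent
(ii) If $L'$ is also of type $(-,-)$, then $\mu=(t\wt t)^d\mu'$ with $\mu'$ holomorphic. If $L$ and $L'$ are general, then $\mu'$ is nonzero at the given point, as a function of the odd coordinates.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{h-thm}, $h$ is holomorphic on $S\times S'^c$. So its divisibility by a power of $t$ can be tested on any open set meeting $t=0$. We may thus assume that $L$ is general, and restrict the second factor to the locus where the curve is smooth and $\wt A$ is invertible.

Put $\hat Y=T-\wt\Om$. Its reduction has positive definite imaginary part. The Berezinian identity from the proof of Theorem~\ref{h-thm}, applied to the first factor only, shows that $h$ is a generator times the square of $\Pf(A-B\hat Y^{-1}B^\top)$. By \eqref{f-eq} and Lemma~\ref{gluing-lem}, this Pfaffian equals
\[
wt-R,\qquad R=B_1HB_2^\top ,
\]
where $w$ is a unit and $H$ is the upper right $k\times(g-k)$ block of $\hat Y^{-1}|_{t=0}$.

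The function $R$ is linear in the $k$ odd entries of $B_1$, so $R^{k+1}=0$. Up to a nonzero constant, $R^k$ is the product of the entries of $B_1$ and of $HB_2^\top$. Hence $R^k\ne0$ provided that $H$ has rank $k$ at some point.

We have $H=-\hat Y_{11}^{-1}\hat Y_{12}(\hat Y^{-1})_{22}$. The two outer factors are invertible, because their imaginary parts are definite. At a point with $t=0$, the block $\hat Y_{12}$ is minus the conjugate of the block $\tau'_{12}$ of the classical period matrix of the second curve. Changing the marking allows us to add any integral matrix to $\tau'_{12}$. So a given $k\times k$ minor of $\tau'_{12}$ is not identically zero on Teichm\"uller space. As this space is connected, the minor does not vanish identically on any open subset. Thus $R^k\ne0$.

Put $j=\min(k,10)$. Then $R^j\neq0$ and
\[
(wt-R)^{10}=\sum_{n=0}^{j}\binom{10}{n}(-R)^n(wt)^{10-n},
\]
which has order exactly $10-j$. Since $\Psi$ is $t^{-2}$ times a generator, $\mu$ has order $8-j=d$. The last assertion follows because $k$ takes all values from $1$ to $\lfloor g/2\rfloor$.

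(ii) By (i) and its conjugate, $\mu'$ is holomorphic. Let $L$ and $L'$ be general. Give weight $2$ to $t$ and $\wt t$, and weight $1$ to all other coordinates centered at our point. Put $Y_i=T_i-\wt T_i$ and $P_i=B_iY_i^{-1}\wt B_i^\top$.

Label the rows and columns of $M=\bA-\bB Y^{-1}\bB^\top$ by $1,2,\wt1,\wt2$. Modulo $(t,\wt t)$ the matrices $Y$, $B$ and $\wt B$ are block diagonal. So, up to terms of weight at least $4$,
\[
M_{12}=f,\qquad M_{\wt1\wt2}=-\wt f,\qquad M_{i\wt i}=-P_i,\qquad M_{1\wt2}=M_{2\wt1}=0 .
\]
The part of lowest weight of $P=\Pf M$ is therefore $c\,t\wt t-\ov P_1\ov P_2$. Here $c\ne0$ is a constant, and $\ov P_i$ is the part of $P_i$ of weight $2$.

Each $\ov P_i$ is a nondegenerate bilinear form in two sets of $g_i$ odd coordinates, and the four sets are disjoint. So $(\ov P_1\ov P_2)^j\ne0$. The lowest part of $h^5$ is a nonzero multiple of $(c\,t\wt t-\ov P_1\ov P_2)^{10}$, which contains $(t\wt t)^{10-j}(\ov P_1\ov P_2)^j$ with a nonzero coefficient. This proves (ii).
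\end{proof}

\section{The Mumford form and the measure near the $(+,+)$ divisors}

We keep the notation of Section~\ref{gluing-sec} and assume that $H^0(C_i,L_i)=0$ for $i=1,2$. Then $\Om=T$, and $\xi_i$ is the column of values at $q_i$ of the normalized differentials of $X_i$. Let $\bs_i$ be the wedge product of these differentials.

The Mumford form $\Psi_i$ of $(X_i,q_i)$ is a section of $\om_{S_i}\ot\Ber_1^{-5}\ot(q_i^*\om_{X_i/S_i})^{-1}$, by \cite[Thm.~B]{FKP2}. We trivialize the last factor by $s_i$.

\subsection{Mumford form}

\begin{prop}\label{mumford-prop}
For a nonzero constant $\varepsilon_0$,
\[
\Psi\,\bs^5=\varepsilon_0\,\frac{dt}{t^2}\,(\Psi_1\bs_1^5)(\Psi_2\bs_2^5)\,\bigl(1+O(t^2)\bigr).
\]
\end{prop}

\begin{proof}
The same formula with $O(t)$ in place of $O(t^2)$ is the factorization theorem \cite[Thm.~C]{FKP2}; see \cite[Sec.~8.2]{FKP3} for its form in gluing coordinates. Let $\GG$ be the multiplicative group of functions $t^n(u_0+O(t^2))$, where $n\in\Z$ and $u_0$ is a unit on $S_1\times S_2$. It remains to show that the coefficient of $\Psi\bs^5$, with respect to a generator of $\om_S$ independent of $t$, lies in $\GG$.

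We use the following observation. Consider an exact complex of free modules with given bases, each basis being divided into two groups. Suppose the differential is $d_0+td_1+O(t^2)$, where $d_0$ and $d_1$ are independent of $t$, $d_0$ is exact and preserves the groups, and $d_1$ exchanges them. We call such a complex \emph{balanced}.

The Berezinian of a balanced complex lies in $\GG$. Indeed, changing the signs of the vectors in the second group replaces $t$ by $-t$, modulo $t^2$. It multiplies the Berezinian by a constant sign, and setting $t=0$ shows that this sign is $+1$. So there is no linear term.

\medskip
\noindent
{\bf Step 1. A meromorphic section.}
For large $N$, choose meromorphic sections $\nu_i$ of $\om_{X_i/S_i}$, with simple zeros and poles, such that
\[
\nu_1=s_1\bigl(1+O(z_1^N)\bigr),\qquad\nu_2=s_2z_2^{-1}\bigl(1+O(z_2^N)\bigr).
\]
Put $\hat\th_i=\int\nu_i$ and $\hat z_i=\int\nu_i\hat\th_i$, with zero constant terms. Then $(\hat z_1,\hat\th_1)$ and $(-1/\hat z_2,-\hat\th_2/\hat z_2)$ are superconformal coordinates at $q_1$ and $q_2$. They agree with the given ones to high order.

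If $N$ is large enough, passing to these coordinates does not change the glued family modulo a prescribed power of $t$. So it does not change the polar part of $\Psi\bs^5$. We may therefore assume that $\nu_1=s_1$ and $\nu_2=s_2/z_2$ on the discs.

On the neck one has $s_2=ts_1/z_1$. Hence for $t\ne0$ the pair $\nu=(\nu_1,-t\nu_2)$ is a meromorphic section of $\om_{X/S}$, equal to $s_1$ on the neck. Its divisor $D=D_1+D_2$ lies outside the neck and is independent of $t$.

\medskip
\noindent
{\bf Step 2. Voronov's construction.}
We recall the definition of $\Psi$ (see \cite{V} and \cite[Sec.~8]{FKP2}). Write $\lambda(\mathcal F)=\Ber R\pi_*\mathcal F$. Take a sufficiently large effective divisor $Z=Z_1+Z_2$, lying outside the neck and independent of $t$, with $Z\ge D$ and $Z\ge3D$. Put
\[
V=\pi_*\OO_X(Z),\qquad Q_j=\pi_*\bigl(\OO_X(Z)/\OO_X(jD)\bigr)=Q_{j,1}\oplus Q_{j,2}\quad(j=0,1,3).
\]
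The module $V$ is free on all of $S$ and commutes with base change. We have $\lambda(\OO(jD))=\Ber V\ot(\Ber Q_j)^{-1}$.

Voronov's isomorphism
\[
\lambda(\OO(3D))\ot\lambda(\OO)^2\simeq\lambda(\OO(D))^3
\]
is the identity of $(\Ber V)^3$ times an isomorphism between the Berezinians of the $Q_j$. The latter is defined in a neighborhood of $Z$, so here it is independent of $t$. Multiplication by $\nu^j$ identifies $\OO(jD)$ with $\om^j$, up to parity. One obtains $\Psi$ by combining this with Serre duality $\lambda(\OO)\simeq\lambda(\om)$ and the Kodaira--Spencer isomorphism $\lambda(\om^3)\simeq\om_S$.

A basis of $V$, together with bases of the $Q_{j,i}$ that are independent of $t$, gives generators $\bv_j$ of $\lambda(\OO(jD))$. It suffices to show that, up to inversion and factors in $\GG$, the generators $\bv_0$ and $\bv_1$ correspond to $\bs$, and $\bv_3$ corresponds to a generator of $\om_S$ independent of $t$. Powers of $t$ lie in $\GG$, so we may rescale basis vectors by them. In particular, we identify $Q_{j,i}$ with polar parts of sections of $\om^j$ by means of $\nu_i^j$.

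\medskip
\noindent
{\bf Step 3. A basis of $V$.}
For $n\in\Z$, put $m_{2n}=z^n$ and $m_{2n+1}=\th z^n$, and call $w$ the weight of $m_w$. By \eqref{neck-eq},
\[
m_w(z_2,\th_2)=\pm t^w\,m_{-w}(z_1,\th_1).
\]
For $|w|\le4$, choose meromorphic functions $u_w^{(i)}$ on $X_i$ whose poles outside $q_i$ are bounded by $Z_i$, and whose expansion at $q_i$ is $m_w$ plus terms of weight $\ge5$. We take $u_0^{(i)}=1$. Let $V_i'\subset\pi_*\OO_{X_i}(Z_i)$ consist of the functions whose expansion has only terms of weight $\ge5$.

Consider the function $1$, bases of $(V_1',0)$ and $(0,V_2')$, and the pairs
\[
\bigl(u_w^{(1)},\pm t^wu_{-w}^{(2)}\bigr),\qquad\bigl(\pm t^wu_{-w}^{(1)},u_w^{(2)}\bigr)\qquad(1\le w\le4).
\]
With the appropriate signs they satisfy the gluing conditions modulo $t^5$, and at $t=0$ they form a basis. We lift them to a basis of $V$.

Say that a section is of \emph{type I} if it is congruent to $(\varphi,t\varphi')$ modulo $t^2$, with $\varphi,\varphi'$ independent of $t$. Say that it is of \emph{type II} if it is congruent to $(t\varphi',\varphi)$. All our basis vectors other than $1$ have one of these types.

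Let $j=1$ or $3$. Multiply each basis vector by $\nu^j=(\nu_1^j,(-t)^j\nu_2^j)$ and divide by the largest possible power of $t$. This power is at most $t^j$, so the result is known modulo $t^2$. We obtain a basis of $V_j=\pi_*\om^j(Z-jD)$ over $t\neq0$. It has one \emph{exceptional} vector $(\pm u_{-j}^{(1)}\nu_1^j,\pm u_j^{(2)}\nu_2^j)$, and all the other vectors have type I or II.

The leading components $\varphi$ of the vectors of types I and II form bases of modules $W_{j,1}$ and $W_{j,2}$. Here $W_{j,i}$ consists of the sections of $\om^j_{X_i/S_i}$ whose poles outside $q_i$ are bounded by $Z_i-jD_i$, and whose expansion involves only $s_i^jm_w$ with $w>-j$. At $q_i$, this last condition means regularity for $j=1$, and at most a simple pole along $z_i=0$ for $j=3$.

Let $\chi:V_j\to\OO_S$ be the coefficient of $s_1^jm_{-j}$ in the Laurent expansion on the neck. Modulo $t^2$, it equals $\pm1$ on the exceptional vector and $0$ on the others.

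\medskip
\noindent
{\bf Step 4. The generator $\bv_3$.}
The Kodaira--Spencer class of a vector field on $S_i$ is represented by a superconformal vector field on an annulus around $q_i$. The same cocycle represents it for the glued family. Its pairing with a section of $\om^3$ is a contour integral on $X_i$, given by a formula independent of $t$. The class of $t\partial_t$ is represented by $\pm(2z_1\partial_{z_1}+\th_1\partial_{\th_1})$, and the pairing with it is a nonzero constant multiple of $\chi$.

These pairings make sense on $V_3$. So the required ratio is, up to a factor in $\GG$, the Berezinian of the map
\[
V_3\to(Q_{3,1}\oplus T^*S_1)\oplus(Q_{3,2}\oplus T^*S_2)\oplus\OO_S ,
\]
whose last component is $\chi$. Modulo $t^2$, deleting the last row and the exceptional column changes this Berezinian only by a sign.

What remains is balanced. Its part $d_0$ is the sum of the maps $W_{3,i}\to Q_{3,i}\oplus T^*S_i$. They are isomorphisms, because $\om^3_{X_i/S_i}(\{z_i=0\})$ has direct image $T^*S_i$ and no $R^1$.

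\medskip
\noindent
{\bf Step 5. The generator $\bv_1$.}
Let $r_i:Q_{1,i}\to\OO_S$ be the sum of the residues. Choose splittings $Q_{1,i}=\ker r_i\oplus\OO_S$ independent of $t$. The image of $V_1$ in $Q_1$ is
\[
\ker(r_1+r_2)\simeq\ker r_1\oplus\ker r_2\oplus\OO_S,
\]
where the last coordinate is $r_1$. By the residue theorem on $X_1$, we have $r_1=-\chi$ on $V_1$.

So $\bv_1$ and $\bs$ are compared by the map
\[
V_1\to(\ker r_1\oplus\OO_S^{g_1})\oplus(\ker r_2\oplus\OO_S^{g_2})\oplus\OO_S,
\]
given by polar parts, $\alpha$-periods and $\chi$. The maps $W_{1,i}\to\ker r_i\oplus\OO^{g_i}$ are isomorphisms because $H^*(C_i,L_i)=0$. We conclude as in Step 4.

\medskip
\noindent
{\bf Step 6. The generator $\bv_0$.}
By Serre duality, $\bv_0$ and $\bs$ are compared by the exact sequence
\[
0\to V/\OO_S\to Q_0\to\OO_S^g\to0 ,
\]
whose last map is the residue pairing with the normalized differentials. By Lemma~\ref{gluing-lem}, the first $g_1$ of these differentials have type I and the others have type II. At $t=0$ the sequence is the sum of the corresponding exact sequences for $X_1$ and $X_2$. So it is balanced, and the proof is complete.
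\end{proof}

\subsection{Polar part of the measure}
Take gluing coordinates of the same kind on the conjugate factor, for spin structures $L_i'$ on $C_i$ without sections. Let $\Om_i$ be the superperiod matrix of $X_i$, and set
\[
Y_i=\Om_i-\wt\Om_i,\qquad
\mu_i=\Psi_i\wt\Psi_i\Bigl(\frac{\bs_i\wt\bs_i}{\det Y_i}\Bigr)^5,\qquad
\rho_i=\xi_i^\top Y_i^{-1}\wt\xi_i .
\]
Thus $\rho_i$ is the super analog of the Bergman form of $X_i$, evaluated at $q_i$. The product $\rho_i\mu_i$ does not depend on the coordinates at $q_i$.

\begin{theorem}\label{even-thm}
For all $g_1,g_2\ge1$ there is a nonzero constant $\varepsilon$ such that
\[
\mu=\varepsilon\,\frac{dt\,d\wt t}{t^2\,\wt t^{\,2}}\,\mu_1\mu_2\,\bigl(1+40\pi^2\,t\wt t\,\rho_1\rho_2+O(t^2)+O(\wt t^{\,2})\bigr).
\]
\end{theorem}

\begin{proof}
We work modulo $(t^2,\wt t^{\,2})$. By Lemma~\ref{gluing-lem},
\[
\Om-\wt\Om=\begin{pmatrix}Y_1&\Xi\\ \Xi^\top&Y_2\end{pmatrix},\qquad
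\Xi=2\pi i\,\bigl(t\,\xi_1\xi_2^\top+\wt t\,\wt\xi_1\wt\xi_2^\top\bigr).
\]
Hence
\[
\det(\Om-\wt\Om)=\det Y_1\det Y_2\,\bigl(1-\tr(Y_1^{-1}\Xi\,Y_2^{-1}\Xi^\top)\bigr).
\]
The two mixed terms of the trace are equal, since the $Y_i$ are symmetric. Moving $\wt\xi_1$ past $\xi_2$ produces a sign, so the trace is
\[
-2(2\pi i)^2\,t\wt t\,\rho_1\rho_2=8\pi^2\,t\wt t\,\rho_1\rho_2 .
\]
Raise the determinant to the power $-5$, and multiply by the formula of Proposition~\ref{mumford-prop} and by its conjugate.
\end{proof}

\begin{remark}
For $g_1=g_2=1$, in the coordinates of \cite{FKP3}, one has $\xi_i=\eta_i$ and $\rho_i=\eta_i\wt\eta_i/(\tau_i-\wt\tau_i)$. The term $40\pi^2\rho_1\rho_2$ then becomes
\[
-\frac{40\pi^2\,\eta_1\eta_2\wt\eta_1\wt\eta_2}{(\tau_1-\wt\tau_1)(\tau_2-\wt\tau_2)},
\]
in agreement with \cite[Cor.~7.14]{FKP3}.
\end{remark}

\end{document}
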